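\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\M}{\mathcal{M}}

\title[The Number of Parameters of Generic Equations]{On the Number of Parameters of Generic Equations for the Classical Groups in Differential Galois Theory}
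\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group in characteristic zero. Let $\nu(G)$ be the least number of differential parameters to which every matrix in the Lie algebra of $G$, over every differential field, can be reduced by a gauge transformation. We determine $\nu(G)$ for all $G$ whose simple factors are of classical type. For the orthogonal groups it is quadratic in the rank, for instance $\nu(\SO_{2l+1})=l(l+1)/2$, and we construct a generic equation with this many free parameters. For arbitrary $G$ we prove that $\nu(G)$ is at least the canonical $p$-dimension of the adjoint group, so that $E_8$ needs at least $60$ parameters. The proof reduces the problem modulo $p$ and replaces the derivation by the action of an infinitesimal group scheme.
\end{abstract}

\maketitle

\section{Introduction}

The general polynomial of degree $n$ has $n$ independent coefficients, and Tschirnhaus transformations remove some of them. The number which must remain is the essential dimension of the symmetric group. J.~Buhler and Z.~Reichstein defined this invariant for every finite group in \cite{BuR}. It is a lower bound for the number of parameters of a generic polynomial, in particular of one obtained by the method of E.~Noether.

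In differential Galois theory gauge transformations take the place of Tschirnhaus transformations. Let $G$ be a connected reductive group over an algebraically closed field $C$ of characteristic zero, with Lie algebra $\g$. For $\GL_n$ the cyclic vector theorem reduces every equation $\boldsymbol{y}'=A\boldsymbol{y}$ to one with $n$ parameters. L.~Goldman \cite{Gold} found generic equations with $n$ parameters for several subgroups of $\GL_n$, and L.~Juan \cite{Juan} used a general element of $\g$, which has $\dim G$ parameters. For a classical group of rank $l$, M.~Seiss \cite{Seiss} carried out Noether's construction for a matrix $A_G(\boldsymbol{h})$ in $\g$ with only $l$ parameters. He studied how far it is generic for full $G$-primitive Picard-Vessiot extensions, that is, extensions with group $G$ which are generated by a fundamental matrix lying in $G$. He proved genericity over algebraically closed differential fields under a condition on the unipotent part of the fundamental matrix.

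How many parameters are needed when nothing is assumed about the differential field? Over the function field of a curve every connection has a possibly degenerate oper structure by a theorem of D.~Arinkin \cite{Arinkin}, which speaks in favour of the rank. On the other hand D.~Robertz and Seiss \cite{RS} noted that already for $\SL_2$ the form $A_G(\boldsymbol{h})$ is reached only after a field extension, and they constructed such extensions. M.~C.~Tsui \cite{Tsui} proved that $n$ parameters are necessary for $\GL_n$. He also gave lower bounds for some subgroups of $\GL_n$ by means of a differential essential dimension. That invariant does not require the reduced matrix to lie in $\g$, and it is at most $n$.

In this paper we answer the question for all classical groups. Let $\nu(G)$ be the least number $d$ such that every matrix in $\g(K)$, for every differential field $K\supset C$, is gauge equivalent under $G(K)$ to a matrix whose entries have differential transcendence degree at most $d$ over $C$. It is also the least $d$ such that every full $G$-primitive extension has a defining matrix in $\g$ of this kind. Let $z(G)$ be the minimal number of generators of the character group of the center of $G$, and let $G_1,\dots,G_s$ be the simple factors of the adjoint group $G_{\ad}$. If all of them are of classical type, we prove that
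\[
\nu(G)=z(G)+\nu(G_1)+\dots+\nu(G_s),
\]
where the summands are given by the following table, in which $l_2$ is the largest power of $2$ dividing $l$.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc}
\text{adjoint type} & A_l & B_l & C_l & D_l\\ \hline
\nu & l & \frac{l(l+1)}{2} & 2l-1 & \frac{l(l-1)}{2}+l_2-1
\end{array}
\end{equation}
Thus for an orthogonal group of large rank about a quarter of the $\dim G$ coefficients cannot be removed. For the types $G_2$, $F_4$, $E_6$, $E_7$, $E_8$ we obtain the lower bounds $3$, $11$, $16$, $18$, $60$, but we do not determine the exact values. It follows that among the simple groups only $\PGL_n$ can do with rank many parameters, whatever shape of equation is used. These results concern gauge transformations over the given field, and they make no claim about algebraically closed differential fields.

The main step is the inequality $\nu(G)\geq \cd_p(G_{\ad})$, valid for every $G$ and every prime $p$. Here $\cd_p$ is the canonical $p$-dimension, the $p$-local version \cite{KM} of an invariant of G.~Berhuy and Reichstein \cite{BeR}. It measures the transcendence degree of generic splitting fields of torsors. The difficulty in applying it is that a gauge transformation may involve derivatives of any order, and that already one differential parameter generates a field of infinite transcendence degree. We therefore reduce modulo $p$. In characteristic $p$ the coordinate ring of $\mu=(\mu_p)^r$ is a differential ring of finite dimension $q=p^r$. A gauge transformation to $d$ parameters then yields a $\mu$-equivariant rational self-map of the space of maps from $\mu$ to a generic flag variety, with image of dimension at most $dq+O(1)$. By localization at the constant maps we show that the dimension of such an image is at least $q\cd_p(G_{\ad})$. Then we let $r$ tend to infinity.

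Several ingredients have models elsewhere. Reduction modulo $p$ is used to turn differential operators into algebraic objects in \cite{BK}. Our lifts of cycles imitate the power construction behind the Steenrod operations \cite{Brosnan}, the localization is an instance of the concentration theorem (see \cite{Haution}), and the final argument with correspondences is adapted from N.~Karpenko and A.~Merkurjev \cite{KM}. The contribution of the center has a counterpart for covariants of finite groups in \cite{KLS}.

The paper proceeds as follows. Section~\ref{sec:groups} collects facts about flag varieties, and Section~\ref{sec:general} expresses $\nu(G)$ in terms of covariants of the general equation. In Section~\ref{sec:flag} we reduce to adjoint groups and prove the upper bounds. Section~\ref{sec:mu} contains the intersection theory in characteristic $p$, from which the lower bound is deduced in Theorem~\ref{thm:lower} of Section~\ref{sec:reduction}. The main result is Theorem~\ref{thm:main} in Section~\ref{sec:main}. It is followed by Theorem~\ref{thm:explicit}, which gives explicit generic equations with the minimal number of parameters for $\Sp_{2l}$ and $\SO_{2l+1}$.

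\section{Reductive groups and their flag varieties}\label{sec:groups}

We fix a maximal torus $T$ of $G$, with character group $\hat T$ and Weyl group $\mathcal W$, and a Borel subgroup $B=TU$ with opposite unipotent group $U^-$. The center is denoted by $Z(G)$. The group $G$ comes from a split group over $\mathbb Z$, so it is available over every field. The big cell $TU^-U$ is open in $G$ and is the product of $T$ with an affine space. The group $G$ acts from the right on its flag variety $X_G=B\backslash G$, which is also the flag variety of $G_{\ad}$.

A group is \emph{special} if all its torsors over fields are trivial. The groups $\mathbb G_a$, $\GL_n$ and $\Sp_{2n}$ are special, and so are extensions of special groups, for example $B$.

\begin{lemma}\label{lem:fixed}
Let $H$ be a connected reductive subgroup of $G$ containing $T$. Every irreducible component of the fixed locus of $Z(H)$ in $X_G$ is $H$-isomorphic to $X_H$.
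\end{lemma}

\begin{proof}
By \cite{BdS} the group $H$ is the connected centralizer of $Z(H)$. The tangent space of the fixed locus at a point with stabilizer $B_1$ consists of the $Z(H)$-invariants of $\g/\mathrm{Lie}(B_1)$, so it is the image of $\mathrm{Lie}(H)$. Hence all $H$-orbits in the fixed locus are open, and therefore closed. A projective orbit with solvable stabilizer is isomorphic to $X_H$.
\end{proof}

For a prime $p$ we write $\Ch$ for Chow groups modulo $p$, with an upper index for the codimension and a lower index for the dimension. The ring $\Ch(X_G)$ does not depend on the base field. The Schubert classes form a basis, the K\"unneth formula holds, and the intersection pairing is nondegenerate. Let $\mathcal R\subset\Ch(X_G)$ be the subring generated by the first Chern classes of the line bundles attached to the characters of $T$. For semisimple $G$ we put
\[
\cd_p(G)=\min\{j \mid \mathcal R\cap\Ch_j(X_G)\neq 0\}.
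\]
By \cite[Theorem 6.9]{KM} this is the canonical $p$-dimension of $G$. The K\"unneth formula shows that it is additive on direct products. We use the following values, computed in \cite[Section 8]{KM} and \cite{Zai}.

\begin{theorem}[Karpenko--Merkurjev, Zainoulline]\label{thm:cd}
For the adjoint simple groups one has
\begin{gather*}
\cd_2(B_l)=\tfrac{l(l+1)}2\quad(l\geq1),\qquad \cd_2(D_l)=\tfrac{l(l-1)}2+l_2-1,\\
\cd_2(G_2)=3,\qquad \cd_3(E_6)=16,\qquad \cd_2(E_7)=18,\qquad \cd_2(E_8)=60.
\end{gather*}
\end{theorem}

Let $k_0$ be a field and embed $G$ in $\GL_N$ over $k_0$. The generic fiber $\mathcal E$ of $\GL_N\to G\backslash\GL_N$ is a left $G$-torsor over $k=k_0(G\backslash \GL_N)$. We call $B\backslash\mathcal E$ a \emph{generic flag variety}. It is smooth and projective over $k$ and becomes isomorphic to $X_G$ over the algebraic closure $\bar k$. The next lemma is well known, see \cite[Section 6]{KM}.

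\begin{lemma}\label{lem:genericflag}
For a generic flag variety $X$ the ring $\Ch(X)$ is generated by divisor classes, and its image in $\Ch(X_{\bar k})$ is $\mathcal R$.
\end{lemma}

\begin{proof}
The ring $\Ch(X)$ is a quotient of $\Ch(B\backslash\GL_N)$. The latter is a quotient of the $B$-equivariant Chow ring of the space of all $N\times N$ matrices, which modulo $p$ is the symmetric algebra of $\hat T/p\hat T$.
\end{proof}

\section{The general equation and its covariants}\label{sec:general}

Differential fields have one derivation. In characteristic zero they are assumed to contain $C$ among their constants. Let $k\subset K$ be differential fields and let $x$ be a $K$-point of a $k$-variety. We write $k\langle x\rangle$ for the differential field generated by affine coordinates of $x$. We write $\tau_q(x/k)$ for the transcendence degree over $k$ of the field generated by these coordinates and their derivatives of order less than $q$. Neither depends on the affine chart. In characteristic zero the differential transcendence degree of $k\langle x\rangle$ over $k$ is
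\begin{equation}\label{eq:limit}
d(x/k)=\lim_{q\to\infty}\tau_q(x/k)/q,
\end{equation}
see \cite[II.12]{Kolchin}. We abbreviate $d(x/C)$ to $d(x)$.

The logarithmic derivative of $g\in G(K)$ is $\ell\delta(g)=g'g^{-1}\in\g(K)$. The gauge transform of $A_0\in\g(K)$ by $g$ is $g.A_0=gA_0g^{-1}+\ell\delta(g)$.

Let $A$ be the element of $\g$ whose coordinates $\boldsymbol a$ are differential indeterminates, and put $F=C\langle\boldsymbol a\rangle$. Let $E=F(Y)$ be the function field of $G$ over $F$, with generic point $Y$ and derivation $Y'=AY$. Then $E=C\langle Y\rangle$, and the coordinates of $Y$ in the big cell are differential indeterminates over $C$. So the constants of $E$ are $C$, and $E/F$ is a full $G$-primitive Picard-Vessiot extension, as in \cite{Juan}. Its automorphisms are given by $\sigma_g(Y)=Yg$ for $g\in G(C)$. We call $E$ the \emph{general extension field} of $G$.

\begin{definition}
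We put $\nu(G)=\min\{d(g.A)\mid g\in G(F)\}$. If $X$ is a variety with a right action of $G$, a \emph{covariant} with values in $X$ is a point $x\in X(E)$ such that $\sigma_g(x)=xg$ for all $g\in G(C)$.
\end{definition}

Since $E^G=F$, the covariants are the points $x_0Y$ with $x_0\in X(F)$. In particular those with values in $G$ are the matrices $W=gY$ with $g\in G(F)$. They satisfy $\ell\delta(W)=g.A$ and $C\langle W\rangle=C\langle g.A\rangle(W)$. Therefore
\begin{equation}\label{eq:cov}
\nu(G)=\min\{d(W)\mid W\in G(E)\text{ is a covariant}\}.
\end{equation}
The next proposition shows that $\nu(G)$ has the two meanings given in the introduction.

\begin{proposition}\label{prop:generic}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Let $g\in G(F)$ and let $K$ be a differential field with nonzero derivation. Every $A_0\in\g(K)$ is gauge equivalent under $G(K)$ to a differential specialization of $g.A$. Consequently every matrix in $\g$ over any differential field is gauge equivalent to a matrix $A_1$ with $d(A_1)\leq\nu(G)$.
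\item If $E/F$ is a Picard-Vessiot extension for $A_1\in\g(F)$, then $d(A_1)\geq\nu(G)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Choose a nonzero $f\in C\{\boldsymbol a\}$ with $g\in G(C\{\boldsymbol a\}[1/f])$. Let $\tilde Y$ be a point of the big cell whose coordinates are differential indeterminates over $K$. We have $K\langle\tilde Y\rangle=K\langle\tilde Y.A_0\rangle(\tilde Y)$. So the coordinates of $\tilde Y.A_0$ are differentially independent over $K$, and $f(\tilde Y.A_0)\neq0$. A nonzero differential polynomial does not vanish identically on $K$ by \cite[II.6]{Kolchin}. Hence there is $h\in G(K)$ with $f(h.A_0)\neq0$. The specialization $A\mapsto h.A_0$ sends $g$ to an element of $G(K)$ and $g.A$ to a gauge transform of $A_0$. Specialization does not increase $d$. If the derivation of $K$ is zero, then $d(A_0)=0$.

(b) The extension is generated by some $Y_1\in G(E)$ with $\ell\delta(Y_1)=A_1$, see the proof of \cite[Proposition 1.31]{PS}. Then $\sigma_g(Y_1)=Y_1\rho(g)$ for an injective homomorphism $\rho\colon G\to G$ of algebraic groups, which is necessarily an automorphism. So $\rho^{-1}(Y_1)$ is a covariant, and $d(A_1)=d(Y_1)\geq\nu(G)$ by \eqref{eq:cov}.
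\end{proof}

We will degenerate covariants along valuations. The rest of this section is valid in every characteristic. We call a valuation $v$ of a differential field $K$ \emph{differential} if $v(f')\geq v(f)$ for all $f$. It suffices to check this on a subring with field of fractions $K$. The residue field then inherits a derivation, and every point of a projective space over $K$ has a reduction.

\begin{lemma}\label{lem:val}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Let $v$ be a differential valuation of $K$ and let $k\subset K$ be a differential subfield with residue field $\kappa$. The reduction $\bar x$ of a point $x\in\mathbb P^N(K)$ satisfies $\tau_q(\bar x/\kappa)\leq\tau_q(x/k)$ for all $q$.
\item Let $\boldsymbol b$ be a tuple of differential indeterminates over $K$. There is a differential valuation of $K\langle\boldsymbol b\rangle$, trivial on $K$, such that $k\langle\boldsymbol b\rangle$ has residue field $k$ for every differential subfield $k\subseteq K$. It is invariant under the differential automorphisms which stabilize $K$ and fix $\boldsymbol b$.
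\end{enumerate}
\end{lemma}

\begin{proof}
(a) In a suitable standard chart the coordinates of $x$ lie in the valuation ring. Their derivatives reduce to the derivatives of the coordinates of $\bar x$. Elements whose residues are algebraically independent over $\kappa$ are algebraically independent over $k$.

(b) Assign to the $b_i^{(j)}$ real values which are linearly independent over $\mathbb Q$ and increase with $j$. Give a polynomial over $K$ the least value of its monomials. This valuation is differential, and the claim about residue fields holds because distinct monomials have distinct values.
\end{proof}

\section{Connecting the number of parameters\\ with the flag variety}\label{sec:flag}

We first show that for an adjoint group a covariant flag determines, through its derivatives, a covariant with values in the group.

\begin{lemma}\label{lem:descent}
Let $G$ be adjoint and let $P$ be a parabolic subgroup such that $G$ acts faithfully on $X=P\backslash G$. Let $x\in X(E)$ be a covariant. There are a subfield $K_0$ of $F\cap C\langle x\rangle$ and a $P$-torsor $\mathcal P$ over $K_0$ with the following properties.
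\begin{enumerate}[label=(\alph*)]
\item If $\mathcal P$ has a point over a field $K_1$ with $K_0\subseteq K_1\subseteq F$, then there is a covariant $W\in G(E)$ with coordinates in the compositum $K_1C\langle x\rangle$.
\item The torsor $\mathcal P$ has a point over $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Taylor expansion of $x$ up to order $j$ is an $E$-point $x_j$ of the variety of $j$-jets of $X$, and it is again a covariant. So its Zariski closure $V_j$ over $C$ is an irreducible $G$-variety, with function field contained in $C\langle x\rangle$. In particular $V_0=X$.

Embed $X$ equivariantly in the projective space of a representation and represent $x$ by a vector $u$. Give $E\otimes_CC[G]$ the derivation which is zero on $C[G]$. The ideal $I_j$ of the stabilizer of $x_j$ is generated by the coordinates of the function $g\mapsto u\wedge ug$ and their first $j$ derivatives. For large $j$ the chain of the $I_j$ is stationary, so $I_j$ is a differential ideal. By \cite[Lemma 1.29]{PS} it is generated by elements of $C[G]$, that is, the stabilizer is defined over $C$. Its $C$-points fix the generic point $x$ of $X$, so it is trivial.

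Thus $G$ acts generically freely on $V_j$. The generic fiber $\mathcal V$ of the rational quotient is then a right $G$-torsor over $K_0=C(V_j)^G$, see \cite[Section 4]{BF}. It has the point $x_j$ over $C(V_j)$, and it maps equivariantly to $X$. Let $\mathcal P$ be the fiber over the base point of $X$. If $e\in\mathcal P(K_1)$, then the equation $x_j=eW$ defines a covariant $W$ as in (a), because $e$ is fixed by all $\sigma_g$. For (b) we use that $G(F)\to X(F)$ is surjective and write $x=PhY$ with $h\in G(F)$. The point $x_j(hY)^{-1}$ of $\mathcal P$ is fixed by all $\sigma_g$, so it is defined over $F$.
\end{proof}

Since $B$ is special, the lemma and \eqref{eq:cov} give the following.

\begin{corollary}\label{cor:flag}
If $G$ is adjoint, then $\nu(G)$ is the minimum of $d(x)$ over all covariants $x$ with values in $X_G$.
\end{corollary}

\begin{corollary}\label{cor:upper}
For an adjoint simple group of classical type, $\nu(G)$ is at most the number in table \eqref{table}.
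\end{corollary}

\begin{proof}
We apply Lemma~\ref{lem:descent} to $x=PY$, for which $d(x)\leq\dim P\backslash G$. In types $A_l$ and $C_l$ let $P$ be the stabilizer of a line, and in types $B_l$ and $D_l$ the stabilizer of a maximal isotropic subspace. For $A_l$, $B_l$, $C_l$ the dimension of $P\backslash G$ is $l$, $l(l+1)/2$, $2l-1$. The Levi subgroups are $\GL_l$, $\GL_l$ and an extension of $\mathbb G_m$ by $\Sp_{2l-2}$. So $P$ is special and we can take $K_1=K_0$.

In type $D_l$ the dimension is $l(l-1)/2$ and the Levi subgroup is $\GL_l/\mu_2$. The torsor $\mathcal P$ defines a central simple algebra of degree $l$ over $K_0$ with class in $H^2(K_0,\mu_2)$. By Hilbert's Theorem~90, $\mathcal P$ is trivial exactly over the splitting fields of this algebra. Its index is a power of $2$ dividing $l$. So the Severi-Brauer variety of the underlying division algebra has dimension at most $l_2-1$, and by (b) it has a point $y$ over $F$. We apply (a) with $K_1=K_0(y)$.
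\end{proof}

Next we determine the contribution of the center. The same argument compares $G$ with its subgroups of maximal rank.

\begin{proposition}\label{prop:subgroup}
Let $H$ be a connected reductive subgroup of $G$ containing $T$. Then $\nu(G)\geq z(H)+\nu(H_{\ad})$.
\end{proposition}

\begin{proof}
We may assume that $l=\dim T>0$. In this proof $F$, $E$ and $Y$ refer to the group $H$, and $z=z(H)$. By Proposition~\ref{prop:generic}(a) there is $g\in G(F)$ such that $W=gY$ satisfies $d(W)\leq\nu(G)$. Put $K=C\langle W\rangle$. The point $x=BW\in X_G(K)$ is a covariant of $H$. We will reduce it along three $H$-invariant differential valuations which are trivial on $C$. The reductions $x_1,x_2,x_3$ are again $H$-equivariant.

Write $Y=tu$ in the big cell of $H$, with $t\in T(E)$, and put $E_0=C\langle u\rangle$. This field is differentially generated by the point $TY$ of $T\backslash H$. So it is an $H$-stable subfield of the general extension field of $H_{\ad}$, and $\sigma_h(t)\in t\,T(E_0)$ for $h\in H(C)$. For $m\in\hat T$ let $\lambda_m=m(t)'/m(t)$, and let $E_1$ be differentially generated over $E_0$ by all $\lambda_m$. Then $\sigma_h(\lambda_m)-\lambda_m\in E_0$, and $E=E_1(t)$ is the function field of $T$ over $E_1$.

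\emph{The first valuation.} Order the group $\hat T$ and put
\[
v_1\Big(\sum\nolimits_m c_m\,m(t)\Big)=\min\{m\mid c_m\neq0\}\qquad(c_m\in E_1).
\]
This defines an invariant differential valuation of $E$ with residue field $E_1$. Let $K_1\subset E_1$ be the residue field of $K$. An element $\zeta\in Z(H)$ fixes $E_1$ and multiplies $m(t)$ by $m(\zeta)$. So if $f$ is an eigenvector of $Z(H)$, its character is the restriction of $v_1(f)$. Embed $G$ in $\GL_N$ with $T$ diagonal. The nonzero entries of $W$ are then eigenvectors of $Z(H)$, and their characters generate the character group of $Z(H)$. Hence $v_1(K^\times)$ has rank at least $z$.

Choose $f_1,\dots,f_z\in K$ with linearly independent values $m_1,\dots,m_z$. Complete these values to linearly independent characters $m_1,\dots,m_l$ and write $\lambda_i=\lambda_{m_i}$. Then $\lambda_1,\dots,\lambda_l$ are differential indeterminates which generate $E_1$ over $E_0$. If $c_i\in E_1$ is the leading coefficient of $f_i$, then the residue of $f_i'/f_i$ is
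\[
\theta_i=\lambda_i+c_i'/c_i\in K_1\qquad(1\leq i\leq z).
\]

\emph{The second valuation.} Let $v_2$ be the negative of the total degree in the $\lambda_i^{(j)}$ over $E_0$. It is an invariant differential valuation of $E_1$. Its residue field is $E_0\langle\boldsymbol\rho\rangle$, where $\rho_1$ is the residue of $\lambda_1'/\lambda_1$ and $\rho_i$ is that of $\lambda_i/\lambda_1$ for $2\leq i\leq l$. The $\rho_i$ are differential indeterminates over $E_0$ and are fixed by $H$. Let $K_2$ be the residue field of $K_1$. Since $v_2(c_i'/c_i)\geq0>v_2(\lambda_i)$, the residues of $\theta_1'/\theta_1$ and $\theta_i/\theta_1$ are $\rho_1$ and $\rho_i$. So $K_2$ contains $\rho_1,\dots,\rho_z$. By Lemma~\ref{lem:val}(a) its differential transcendence degree over $C$ is at most $\nu(G)$. As $x_2$ is defined over $K_2$, we obtain
\[
d(x_2/C\langle\boldsymbol\rho\rangle)\leq\nu(G)-z.
\]

\emph{The third valuation.} We apply Lemma~\ref{lem:val}(b) to $E_0\langle\boldsymbol\rho\rangle$, and Lemma~\ref{lem:val}(a) with $k=C\langle\boldsymbol\rho\rangle$. This gives a covariant $x_3\in X_G(E_0)$ with $d(x_3)\leq\nu(G)-z$. Since $Z(H)$ acts trivially on $E_0$, the point $x_3$ lies in the fixed locus of $Z(H)$. By Lemma~\ref{lem:fixed} it is a covariant of $H_{\ad}$ with values in $X_H$. Corollary~\ref{cor:flag} gives $\nu(H_{\ad})\leq d(x_3)$.
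\end{proof}

\begin{proposition}\label{prop:center}
We have $\nu(G)=z(G)+\nu(G_{\ad})$.
\end{proposition}

\begin{proof}
One inequality is the case $H=G$ of Proposition~\ref{prop:subgroup}. For the other let $T_{\ad}=T/Z(G)$. By the theorem on elementary divisors, $T_{\ad}=T_1\times T_2$, where $\dim T_1=z(G)-\dim Z(G)$ and $T_2(F)$ lies in the image of $T(F)$. By the Bruhat decomposition, $G_{\ad}(F)$ is the product of $T_1(F)$ and the image of $G(F)$.

Let $A_{\ad}$ be the image of $A$ in the Lie algebra of $G_{\ad}$, and choose $\bar g\in G_{\ad}(F)$ with $d(\bar g.A_{\ad})=\nu(G_{\ad})$. There is $t\in T_1(F)$ such that $t\bar g$ lifts to some $g\in G(F)$. The matrix $g.A$ is determined by $t.(\bar g.A_{\ad})$ and by its $\dim Z(G)$ central coordinates. Hence $d(g.A)\leq\nu(G_{\ad})+z(G)$.
\end{proof}

\begin{example}
For $G=\GL_n$ and $H=T$ we get $\nu(\GL_n)\geq n$, which is the bound of \cite{Tsui}. Together with Corollary~\ref{cor:upper} and Proposition~\ref{prop:center} this gives $\nu(\PGL_n)=n-1$ and $\nu(\SL_n)=n$ for $n\geq2$. For $\SO_{2l+1}$ the torus gives only the bound $l$.
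\end{example}

\section{Maps from an infinitesimal group to a flag variety}\label{sec:mu}

In this section $k$ is an infinite field of characteristic $p>0$, $q=p^r$, and
\[
\mu=(\mu_p)^r=\operatorname{Spec}R,\qquad R=k[t_1,\dots,t_r]/(t_1^p-1,\dots,t_r^p-1).
\]
For a smooth quasi-projective $k$-variety $X$ let $\M X$ be the scheme of maps from $\mu$ to $X$. It is the Weil restriction given by $\M X(\mathcal A)=X(R\otimes\mathcal A)$ for $k$-algebras $\mathcal A$. The functor $\M$ preserves products, open immersions and closed immersions, see \cite[7.6]{BLR}. Since $\mu$ has only one point, evaluation at this point makes $\M X$ a locally trivial bundle of affine spaces over $X$. In particular $\M X$ is smooth of dimension $q\dim X$.

The group $\mu$ acts on $\M X$ by translation. Its fixed points are the constant maps, and we write $i\colon X\to\M X$ for their inclusion. The tangent space at a constant map $x$ is $T_xX\otimes R$. So the normal bundle of $i$ is $\bigoplus_\chi TX\otimes\chi$, where $\chi$ runs through the nontrivial characters of $\mu$.

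We use the equivariant Chow groups modulo $p$ of \cite{EG}. For a quasi-projective $\mu$-scheme $P$ they are
\[
\Ch^\mu_m(P)=\Ch_{m+rN}\big((P\times(\mathbb A^N\setminus0)^r)/\mu\big)\qquad(N\gg0).
\]
They vanish for $m>\dim P$. For smooth $P$ they form a ring $\Ch_\mu^*(P)$ graded by codimension. The ring of a point is $S=\mathbb F_p[u_1,\dots,u_r]$, and for a trivial action $\Ch^\mu(P)=\Ch(P)\otimes S$. Let $S_+$ be the ideal $(u_1,\dots,u_r)$ and let $Q$ be the field of fractions of $S$. The first Chern classes of the nontrivial characters are the nonzero linear forms in $S$. We denote their product by $\Delta$. The top Chern class $e_X$ of the normal bundle of $i$ is $\Delta^{\dim X}$ plus a nilpotent element, so it is a unit of $\Ch(X)\otimes Q$. For projective $X$ and $\xi\in\Ch^\mu(\M X)$ we put
\[
\int\xi=\deg\,(i^*\xi/e_X)\in Q.
\]
This is $S$-linear, depends only on $i^*\xi$, and is unchanged by extension of $k$. We will see that it behaves like a degree map although $\M X$ is not proper.

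\begin{lemma}\label{lem:conc}
If a quasi-projective $\mu$-scheme $P$ has no fixed points, then $\Ch^\mu(P)$ is annihilated by a power of $\Delta$.
\end{lemma}

\begin{proof}
Every open subset of $P$ is stable, as $\mu$ is infinitesimal. The ring of an affine open subset is graded by the characters of $\mu$. Since there are no fixed points, its homogeneous elements of nontrivial degree generate the unit ideal. So $P$ is covered by open sets $P_1,\dots,P_s$ on each of which the line bundle of some nontrivial character is equivariantly trivial. The product of $\Delta$ with a cycle is therefore represented by a cycle on the part of its support outside any chosen $P_j$. Hence $\Delta^s$ acts as zero.
\end{proof}

\begin{lemma}\label{lem:push}
Let $X$ and $X'$ be smooth projective varieties and let $\xi\in\Ch^\mu_m(\M X\times\M X')$. There is $\eta\in\Ch^\mu_m(\M X')$ such that
\[
\int\xi\cdot\pr_2^*\alpha=\int\eta\cdot\alpha\qquad\text{for all }\alpha\in\Ch^*_\mu(\M X'_{\bar k}).
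\]
\begin{enumerate}[label=(\alph*)]
\item If $\xi$ comes from $\M X\times V$ for a stable closed subscheme $V\subset\M X'$ with $\dim V<m$, one can take $\eta=0$.
\item If $\xi$ is the class of the closure of the graph of an equivariant rational map $\M X'\dashrightarrow\M X$, one can take $\eta=1$.
\item The map $\int$ takes its values in $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\overline M$ be the Hilbert scheme of subschemes of length $q$ of $\mu\times X$. It is a projective $\mu$-scheme, and it contains $\M X$ as the open set of graphs. A $\mu$-stable closed subscheme of $\mu\times X$ over a field has the form $\mu\times X_0$ by descent. If its length is $q$, then $X_0$ is a rational point. So \emph{the only fixed points of $\overline M$ are the constant maps}.

Extend $\xi$ to a class $\bar\xi$ on $\overline M\times\M X'$, and let $\eta$ be the push-forward of $\bar\xi$ to $\M X'$. By Lemma~\ref{lem:conc} and the localization sequence, some $\Delta^s\bar\xi$ is the push-forward of a class $\theta$ on $X\times\M X'$. Then $\Delta^s\eta=\pr_{2*}\theta$. The self-intersection formula in $\M X\times\M X'$ shows that the restriction of $\Delta^s\xi$ to $X\times\M X'$ is $e_X\theta$. Restricting both identities to the constant maps in the second factor, we find
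\[
i^*\eta=\pr_{2*}(i^*\xi/e_X)\quad\text{in }\Ch(X')\otimes Q.
\]
Since $e_{X\times X'}=e_Xe_{X'}$, the projection formula gives the first claim.

In case (a) choose $\bar\xi$ coming from $\overline M\times V$. Then $\eta$ comes from $\Ch^\mu_m(V)=0$. In case (b) take for $\bar\xi$ the class of the closure of the graph in $\overline M\times\M X'$, which is proper and birational over $\M X'$. For (c) let $X'$ be a point.
\end{proof}

\begin{definition}
A \emph{lift} of $a\in\Ch^j(X)$ is a class $\tilde a\in\Ch_\mu^{qj}(\M X)$ such that
\[
i^*\tilde a\equiv\Delta^ja\pmod{\Ch^{>j}(X)\otimes S}.
\]
\end{definition}

Linear combinations, products and pull-backs of lifts are lifts.

\begin{lemma}\label{lem:lift}
The class of a closed subvariety $V\subset X$ with dense smooth locus has a lift.
\end{lemma}

\begin{proof}
Let $j$ be the codimension of $V$. Removing the nonsmooth locus of $V$ from $X$ does not change $\Ch^{\leq j}(X)$, and classes on an open subset of $\M X$ extend to $\M X$. So we may assume that $V$ is smooth, with normal bundle $N$. Then $\M V\subset\M X$ is smooth of codimension $qj$. It meets $X$ in $V$, with excess bundle $\bigoplus_\chi N\otimes\chi$. The top Chern class of this bundle is $\Delta^j$ modulo $\Ch^{>0}(V)\otimes S$. By the excess intersection formula \cite[Theorem 6.3]{Fulton}, $[\M V]$ is a lift of $[V]$.
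\end{proof}

\begin{lemma}\label{lem:basis}
Let $X$ be the flag variety of a split group, for example a product of two such varieties. Let $a_1,\dots,a_s$ be a homogeneous basis of $\Ch(X)$, with lifts $\tilde a_j$. Then the $i^*\tilde a_j$ form a $Q$-basis of $\Ch(X)\otimes Q$. For every $\xi\in\Ch^\mu(\M X)$ the coordinates of $i^*\xi$ in this basis lie in $S$.
\end{lemma}

\begin{proof}
The first claim holds by triangularity. Let $n=\dim X$ and let $n_j$ be the codimension of $a_j$. Since the intersection pairing is nondegenerate and $e_X$ is a unit, the matrix $(\int\tilde a_j\tilde a_{j'})$ has nonzero determinant. By Lemma~\ref{lem:push}(c) its entries lie in $S$, and they are homogeneous of degree $q(n_j+n_{j'}-n)$. So the determinant has degree $q(2\sum n_j-sn)$, which is zero by duality. Thus the matrix is invertible over $S$. As all $\int\xi\tilde a_j$ lie in $S$, the second claim follows.
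\end{proof}

\begin{proposition}\label{prop:incompressible}
Let $X=B\backslash\mathcal E$ be a generic flag variety over $k$ for a split semisimple group $G$. The image of every $\mu$-equivariant rational map $\varphi\colon\M X\dashrightarrow\M X$ has dimension at least $q\cd_p(G)$.
\end{proposition}

\begin{proof}
Let $V$ be the closure of the image and let $\Gamma\subset\M X\times V$ be the closure of the graph. Both are stable, being scheme-theoretic images of equivariant morphisms. Suppose that $\dim V<q\cd_p(G)$.

Choose a homogeneous basis $(a_j)$ of $\Ch(X_{\bar k})$ which contains a basis of $\mathcal R$. By Lemma~\ref{lem:lift} there are lifts $\tilde a_j$ over $\bar k$. By Bertini's theorem every divisor class on $X$ is a difference of classes of smooth divisors. So by Lemma~\ref{lem:genericflag} we can choose $\tilde a_j$ to be defined over $k$ whenever $a_j\in\mathcal R$. The corresponding elements $i^*\tilde a_j$ then lie in $\mathcal R\otimes S$ and form a $Q$-basis of $\mathcal R\otimes Q$.

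For $w\in\mathcal W$ the pairs $(Be_1,Be_2)$ with $e_1\in BwBe_2$ form a smooth subvariety of $X\times X$ defined over $k$. Let $o_w$ be the class of its closure and let $\tilde o_w$ be a lift over $k$. Over $\bar k$ the $o_w$ restrict to the Schubert basis on each fiber of $\pr_2$. Hence the products $o_w\cdot\pr_2^*a_j$ form a basis of $\Ch(X_{\bar k}\times X_{\bar k})$. We claim that
\begin{equation}\label{eq:claim}
\int[\Gamma]\cdot\tilde o_w\cdot\pr_2^*\tilde a_j\in S_+\qquad\text{for all }w\text{ and }j.
\end{equation}
Let $m$ be the dimension of the class $[\Gamma]\cdot\tilde o_w$, which comes from $\M X\times V$. By Lemma~\ref{lem:push} the integral equals $\int\eta\,\tilde a_j$ for a class $\eta\in\Ch^\mu_m(\M X)$ defined over $k$, and we can take $\eta=0$ if $m>\dim V$. So let $m\leq\dim V$. Over $\bar k$ we have $i^*\eta\in\mathcal R\otimes S$. By Lemma~\ref{lem:basis},
\[
i^*\eta=\sum_{a_h\in\mathcal R}c_h\,i^*\tilde a_h,
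\]
where $c_h\in S$ is homogeneous of degree $q\dim a_h-m$. This degree is at least $q\cd_p(G)-\dim V>0$. So $c_h\in S_+$, and \eqref{eq:claim} follows from Lemma~\ref{lem:push}(c).

By Lemma~\ref{lem:basis} for $X_{\bar k}\times X_{\bar k}$, the claim implies that $\int[\Gamma]\cdot\xi\in S_+$ for every equivariant class $\xi$ on $\M X_{\bar k}\times\M X_{\bar k}$. Take $\xi=\pr_1^*\tilde a$, where $\tilde a$ is a lift of the class of a point. Lemma~\ref{lem:push}(b), with the factors interchanged, gives $\int[\Gamma]\cdot\xi=\int\tilde a=1$. This is a contradiction.
\end{proof}

\begin{remark}
Equivariance cannot be dropped. Evaluation at the point of $\mu$, followed by $i$, is a self-map of $\M X$ whose image has dimension $\dim X$ for every $q$.
\end{remark}

\section{The reduction modulo $p$}\label{sec:reduction}

Let $k$ be a field with zero derivation and let $X$ be a smooth geometrically irreducible $k$-variety. Choose an affine open set $X_0$ with \'etale coordinates $y_1,\dots,y_n$, and adjoin indeterminates to form the differential ring
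\[
\mathcal O=k[X_0][\,y_h^{(j)}\mid 1\leq h\leq n,\ j\geq1\,].
\]
Every $k$-algebra homomorphism from $k[X_0]$ to a differential $k$-algebra extends uniquely to a differential homomorphism on $\mathcal O$. So the field of fractions $k\langle X\rangle$ of $\mathcal O$ depends only on the function field of $X$. For example $E=C\langle G\rangle$.

\begin{lemma}\label{lem:map}
Let $k$ be infinite of characteristic $p$, let $X$ be projective, and let $x\in X(k\langle X\rangle)$. For every sufficiently large $q=p^r$ there is a $\mu$-equivariant rational map $\M X\dashrightarrow\M X$ whose image has dimension at most $\tau_q(x/k)$.
\end{lemma}

\begin{proof}
Choose $\gamma_1,\dots,\gamma_r\in k$ linearly independent over $\mathbb F_p$, and give $R$ the derivation with $\partial t_h=\gamma_ht_h$. It commutes with the translations by $\mu$. The $q$ monomials in the $t_h$ are eigenvectors with distinct eigenvalues. Let $\varepsilon\colon R\to k$ be the evaluation at $t_h=1$, whose kernel is nilpotent. By Vandermonde's determinant the functionals $\varepsilon\partial^j$ with $0\leq j<q$ form a basis of the dual space of $R$.

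A point $\phi\in\M X_0(\mathcal A)$ is a homomorphism $k[X_0]\to R\otimes\mathcal A$, which we extend to a differential homomorphism on $\mathcal O$. The rule $\psi(f)(\phi)=\varepsilon\phi(f)$ defines a ring homomorphism $\psi\colon\mathcal O\to k[\M X_0]$. Since the coordinates are \'etale, giving $\phi$ is the same as giving the point $\varepsilon\phi\in X_0(\mathcal A)$ and arbitrary values $\varepsilon\partial^j\phi(y_h)$ for $1\leq j<q$. So $\psi$ restricts to an isomorphism on the subring of elements of order less than $q$.

There are an affine open set $X_1\subset X$ and a nonzero $f\in\mathcal O$ with $x\in X_1(\mathcal O[1/f])$. Let $q$ exceed the order of $f$, so that $\psi(f)\neq0$. On the open set where $\psi(f)$ is invertible, $\phi(f)$ is a unit of $R\otimes\mathcal A$. There we define
\[
\varphi(\phi)=\phi(x)\in X_1(R\otimes\mathcal A)=\M X_1(\mathcal A).
\]
This morphism is equivariant, since translations are differential automorphisms of $R\otimes\mathcal A$. If $x_1,\dots,x_N$ are affine coordinates of $x$, then the $\psi(x_h^{(j)})$ with $j<q$ are affine coordinates of $\varphi$. Their transcendence degree is at most $\tau_q(x/k)$.
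\end{proof}

\begin{theorem}\label{thm:lower}
For every adjoint semisimple group $G$ over $C$ and every prime $p$ we have $\nu(G)\geq\cd_p(G)$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:flag} there is a covariant $x=x_0Y$ with $x_0\in X_G(F)$ and $d(x)=\nu(G)$. We transfer it to a generic flag variety in characteristic $p$ in three steps.

\emph{Reduction.} Extend the $p$-adic valuation of $\mathbb Q$ to $C$. The residue field $k_0$ is algebraically closed of characteristic $p$. Take the coordinates $\boldsymbol a$ of $A$ with respect to a basis of the Lie algebra of $G$ over $\mathbb Z$, and let $\boldsymbol y$ be the coordinates of $Y$ in the big cell over $\mathbb Z$. Then $E$ is the rational function field over $C$ in $\boldsymbol y,\boldsymbol a,\boldsymbol a',\dots$, and we give it the Gauss valuation with respect to these variables. The invariant vector fields are defined over $\mathbb Z$. So each $y_h'$ is a linear form in $\boldsymbol a$ whose coefficients are regular functions on the big cell over $\mathbb Z$, and the valuation is differential.

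The residue field is $k_0\langle\bar{\boldsymbol a}\rangle(\bar Y)$. Here $\bar{\boldsymbol a}$ are differential indeterminates, $\bar Y$ is a generic point of $G$ over $k_0\langle\bar{\boldsymbol a}\rangle$, and $\ell\delta(\bar Y)=\bar A$. This field is $k_0\langle G\rangle$, because $\bar{\boldsymbol y}'$ and $\bar{\boldsymbol a}$ differ by an invertible matrix over $k_0(\bar Y)$. The reduction of $x$ is $\bar x=\bar x_0\bar Y$ with $\bar x_0\in X_G(k_0\langle\bar{\boldsymbol a}\rangle)$. By Lemma~\ref{lem:val}(a) we have $\tau_q(\bar x/k_0)\leq\tau_q(x/C)$.

\emph{Twisting.} Let $X=B\backslash\mathcal E$ be a generic flag variety over $k\supset k_0$, and let $e\in\mathcal E(k\langle\mathcal E\rangle)$ be the generic point of $\mathcal E$. Over a separable closure $k_s$ choose $e_0\in\mathcal E(k_s)$ and write $e=Y_1e_0$. This identifies $k_s\langle\mathcal E\rangle$ with $k_s\langle G\rangle$. Another choice of $e_0$ multiplies $Y_1$ from the right by a constant. So $A_1=\ell\delta(Y_1)$ is Galois invariant and is defined over $k\langle\mathcal E\rangle$. Its coordinates are differential indeterminates, so we may substitute $A_1$ for $\bar A$ in $\bar x_0$ and form
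\[
x_1=\bar x_0(A_1)\,e\in X(k\langle\mathcal E\rangle).
\]
Over $k_s$ this point is identified with $\bar x$. Hence $\tau_q(x_1/k)=\tau_q(\bar x/k_0)$.

\emph{Specialization.} Since $B$ is special and rational, $k(\mathcal E)=k(X)(\boldsymbol b)$ for indeterminates $\boldsymbol b$. So $k\langle\mathcal E\rangle=k\langle X\rangle\langle\boldsymbol b\rangle$. Lemma~\ref{lem:val} gives a point $x_2\in X(k\langle X\rangle)$ with $\tau_q(x_2/k)\leq\tau_q(x_1/k)$ for all $q$.

The point $x_2$ does not depend on $q$. For all large $q=p^r$, Lemma~\ref{lem:map} and Proposition~\ref{prop:incompressible} now give
\[
q\cd_p(G)\leq\tau_q(x_2/k)\leq\tau_q(x/C).
\]
We divide by $q$ and apply \eqref{eq:limit}.
\end{proof}

\section{Generic equations for the classical groups}\label{sec:main}

We can now determine the number of parameters.

\begin{theorem}\label{thm:main}
Let $G$ be a connected reductive group over $C$ and let $G_1,\dots,G_s$ be the simple factors of $G_{\ad}$.
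\begin{enumerate}[label=(\alph*)]
\item For every connected reductive subgroup $H$ of maximal rank and every prime $p$ we have $\nu(G)\geq z(H)+\cd_p(H_{\ad})$.
\item If all $G_j$ are of classical type, then
\[
\nu(G)=z(G)+\nu(G_1)+\dots+\nu(G_s),
\]
and $\nu(G_j)$ equals $l$, $\ l(l+1)/2$, $\ 2l-1$ or $\ l(l-1)/2+l_2-1$ according as $G_j$ is of type $A_l$, $B_l$, $C_l$ or $D_l$.
\item If $G$ is simple of type $G_2$, $F_4$, $E_6$, $E_7$ or $E_8$, then $\nu(G)-z(G)$ is at least $3$, $11$, $16$, $18$ or $60$ respectively.
\item We have $\nu(G)\geq\rk G$. Equality holds if and only if the center of $G$ is connected and all $G_j$ are of type $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Combine Proposition~\ref{prop:subgroup} and Theorem~\ref{thm:lower}.

We have $z(G)\geq\dim Z(G)$, with equality exactly when $Z(G)$ is connected. So by Proposition~\ref{prop:center} we may assume in the remaining parts that $G$ is adjoint.

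(b) The invariant $\nu$ is clearly subadditive on products. By Corollary~\ref{cor:upper}, $\nu(G)$ is therefore at most the sum of the listed numbers. For the converse we apply (a) with $p=2$ and $H=\prod H_j$, where $H_j\subseteq G_j$ is chosen as follows. In type $A_l$ it is the maximal torus. In type $C_l$ it is $(\SL_2)^l/\mu_2$, which has center $(\mu_2)^{l-1}$ and adjoint group $(\PGL_2)^l$. In types $B_l$ and $D_l$ it is $G_j$ itself. The character group of $Z(H)$ has the form $\mathbb Z^a\times(\mathbb Z/2)^b$, so $z(H)=a+b=\sum z(H_j)$. By Theorem~\ref{thm:cd} the four types contribute
\[
l+0,\qquad 0+\tfrac{l(l+1)}2,\qquad (l-1)+l,\qquad 0+\tfrac{l(l-1)}2+l_2-1
\]
to $z(H)+\cd_2(H_{\ad})$. These are the listed numbers.

(c) Apply (a) and Theorem~\ref{thm:cd}, with $H=\Spin_9$ in type $F_4$ and $H=G$ otherwise.

(d) The inequality is (a) for $H=T$, and by (b) equality holds if all factors are of type $A$. If $G_1$ is not isomorphic to a group of type $A$, then $\nu(G_1)>\rk G_1$ by (b) and (c). Proposition~\ref{prop:subgroup} for $H=G_1T$ then gives $\nu(G)\geq\rk G-\rk G_1+\nu(G_1)>\rk G$.
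\end{proof}

\begin{example}
For $n\geq2$ and $l\geq2$ the usual forms of the classical groups have the following values.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc}
G&\SL_n&\Sp_{2l}&\SO_{2l+1}&\Spin_{2l+1}&\SO_{2l}\\ \hline
\nu(G)&n&2l&\frac{l(l+1)}2&\frac{l(l+1)}2+1&\frac{l(l-1)}2+l_2
\end{array}
\]
\end{example}

The definition of $\nu(G)$ allows the entries of the reduced matrix to be differentially algebraic over the parameters. For the symplectic and odd orthogonal groups we finally show that the minimum is attained by a matrix in which the parameters occur linearly, as they do in \cite{Seiss}. The symplectic case is a matrix counterpart of Goldman's equation \cite{Gold}, and the recursion used for it is a differential version of the symplectic Lanczos process.

\begin{theorem}\label{thm:explicit}
Let $G$ be $\Sp_{2l}$ or $\SO_{2l+1}$. The formulas \eqref{eq:sp} and \eqref{eq:so} below define an affine subspace $\mathfrak s\subset\g$ of dimension $\nu(G)$ with the following properties.
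\begin{enumerate}[label=(\alph*)]
\item For every differential field $K$ with nonzero derivation, every matrix in $\g(K)$ is gauge equivalent under $G(K)$ to an element of $\mathfrak s(K)$.
\item The element of $\mathfrak s$ whose coordinates are differential indeterminates has differential Galois group $G(C)$.
\item No matrix in $\g$ depending on fewer differential parameters specializes to a defining matrix of every full $G$-primitive Picard-Vessiot extension.
\end{enumerate}
\end{theorem}

\begin{proof}
The matrix $A$ defines the connection $\partial-A$ on the standard representation over $F$, compatible with the bilinear form. Gauge transformations are the changes of basis which preserve the Gram matrix. In the orthogonal case the determinant can be adjusted by changing the sign of all basis vectors.

Let first $(N,\omega,D)$ be a symplectic space of dimension $2m$ with a compatible connection. Call $e\in N$ \emph{regular} if the Gram determinant of $e,De,\dots,D^{2j-1}e$ is nonzero for $1\leq j\leq m$. For regular $e$ put $e_0=0$, $e_1=e$ and
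\[
s_j=\omega(e_j,De_j),\quad f_j=s_j^{-1}De_j,\quad t_j=\omega(Df_j,f_j),\quad e_{j+1}=Df_j-e_{j-1}-t_je_j.
\]
Differentiating the pairings already known shows by induction that $e_j$ and $De_j$ are orthogonal to $e_h$ and $f_h$ for $h<j$. Regularity then gives $s_j\neq0$. We obtain a symplectic basis with $\omega(e_j,f_j)=1$ and
\begin{equation}\label{eq:sp}
De_j=s_jf_j,\qquad Df_j=e_{j-1}+t_je_j+e_{j+1}\qquad(e_0=e_{m+1}=0).
\end{equation}
For $G=\Sp_{2l}$ this defines $\mathfrak s$, with the $2l$ coordinates $s_j,t_j$.

Now let $(V,\beta,\nabla)$ be a split orthogonal space of dimension $4m$ or $4m+1$ with a compatible connection, and let $N$ be a totally isotropic subspace of dimension $2m$. The form $\omega(x,y)=\beta(x,\nabla y)$ on $N$ is bilinear and alternating. Suppose that it is nondegenerate. Then
\[
2\omega(Dx,y)=\beta(\nabla x,\nabla y)+\omega(x,y)'
\]
defines a connection $D$ on $N$ compatible with $\omega$. The linear map $\phi=\nabla-D\colon N\to V$ satisfies $\beta(x,\phi y)=\omega(x,y)$ and $\beta(\phi x,\phi y)=0$. In odd dimension the orthogonal complement of $N\oplus\phi N$ is spanned by a vector $v$ with $\beta(v,v)=1$, since the discriminant is a square. Differentiating these relations, we find for $x\in N$
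\begin{equation}\label{eq:so}
\nabla x=Dx+\phi x,\qquad \nabla\phi x=\phi Dx+\rho x-\omega(e,x)v,\qquad\nabla v=e.
\end{equation}
Here $e\in N$, and $\rho$ is an endomorphism of $N$ for which $\omega(\rho x,y)$ is alternating. In even dimension the terms involving $v$ are absent. Conversely, any such data define a compatible connection.

If $l=2m$, we apply \eqref{eq:sp} to $e=\nabla v$. The connection is then given by the $s_j$, the $t_j$ and $\rho$, that is, by $2m+m(2m-1)=l(l+1)/2$ coordinates.

If $l=2m-1$, we first add to the standard representation an orthogonal vector $u$ with $\nabla u=0$ and $\beta(u,u)=2$, so that the dimension becomes $4m$. Write $u=\phi e-y$ with $e,y\in N$. The equation $\nabla u=0$ says that $y=De$ and $\rho e=D^2e$, and then $\beta(u,u)=2\omega(e,De)$. We apply \eqref{eq:sp} to $e$ and obtain
\[
s_1=1,\qquad \rho e_1=t_1e_1+e_2,\qquad u=\phi e_1-f_1.
\]
So the original space $u^\perp$ is spanned by vectors with constant coordinates. The connection on it depends on $(2m-1)+(2m-1)(m-1)=l(l+1)/2$ coordinates.

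It remains to justify the assumptions of nondegeneracy and regularity for the general matrix $A$. Choose the standard basis so that it has the Gram matrix of the basis just constructed. Take for $N$ and $u$, or for $e$ in the symplectic case, the corresponding constant subspace and vectors. The assumptions then say that certain differential rational functions of $\boldsymbol a$ are nonzero, and their denominators are powers of the Gram determinant of $\omega$. These functions are defined and nonzero at the elements of $\mathfrak s$ with all $s_j=1$. So they are nonzero in $F$, and there is $g\in G(F)$ with $g.A\in\mathfrak s(F)$.

Now (a) follows from Proposition~\ref{prop:generic}(a). By Theorem~\ref{thm:main} we have $\dim\mathfrak s=\nu(G)$, so the coordinates of $g.A$ in $\mathfrak s$ are differentially independent over $C$. The field $C\langle gY\rangle$ is a Picard-Vessiot extension of $C\langle g.A\rangle$ with fundamental matrix $gY$ in $G$, and all $\sigma_h$ with $h\in G(C)$ restrict to automorphisms of it. This proves (b). Finally (c) follows from Proposition~\ref{prop:generic}(b).
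\end{proof}

\end{document}
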